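\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathsf A}
\newcommand{\dd}{\,{\rm d}}

\title{Shock Dynamics from a Hamiltonian Chain:\\ an Euler Limit beyond Shock Formation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Large Hamiltonian systems are expected to obey the Euler equations when space and time are rescaled by the same factor, with shocks converting kinetic energy into heat. The known derivations of dissipative shocks from general initial data use a noise or an intermediate kinetic limit. In this paper, we prove an Euler limit beyond shock formation for a fixed, deterministic and time-reversible system. The system is a chain of particles with an explicit nearest-neighbour Lagrangian, in which each bond carries an internal inertia. For all macroscopic times, and for data of any size satisfying a one-sided bound on the internal momenta, the chain converges to the entropy solution of the pressureless Euler equations. Velocities converge strongly, and the energy lost at shocks is recovered as heat in the bonds. With a hard core, the limit contains bounded shocks satisfying the Rankine--Hugoniot conditions. No local equilibrium or ergodic hypothesis is assumed. We then prove that the Hamiltonian regularization of the pressureless Euler equations has global smooth solutions, which converge to the entropy solution at an explicit rate.
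\end{abstract}

\tableofcontents

\section{Introduction}

A shock wave dissipates mechanical energy, although the particles that form it obey reversible and conservative laws. The program initiated by Morrey \cite{Mo} is to obtain the Euler equations from these laws by scaling alone: the microscopic system is kept fixed, while lengths and times are multiplied by a common large factor. We refer to \cite{Sp} for the background and to \cite{PS} for the present status. After shock formation, such a limit must also explain why the entropy solution is selected and where the lost energy goes.

The available results are of three kinds. With a noise, the Euler equations were derived in the smooth regime by Olla, Varadhan and Yau \cite{OVY}, and shocks have been reached for stochastic lattice gases \cite{Re,FT}. With an intermediate Boltzmann--Grad limit, smooth Euler flows were derived from hard spheres by Deng, Hani and Ma \cite{DHM}, and the passage from the Boltzmann equation to flows with shocks is treated in \cite{Yu,CKK,GB}. On this route the gas is infinitely dilute, and irreversibility is already present at the kinetic level. Without noise or dilution, Euler-scale limits are known for harmonic chains \cite{DPST,BHO}, for hard rods \cite{BDS}, and recently for the Toda lattice \cite{AN}. These systems are linear or integrable, and their limits do not describe dissipative shocks.

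Von Neumann \cite{vN} suggested that an undamped chain of masses and springs would reproduce shocks on average, with lattice vibrations playing the role of heat. The computations of Hou and Lax \cite{HL} indicate that such dispersive approximations do not yield the expected solution. Dostoglou and Xue \cite{DX} obtained a particular dissipative solution, consisting of two merging fronts, from specially arranged repelling molecules. They also showed that other arrangements with the same macroscopic past continue differently. To our knowledge, no fixed Hamiltonian system has been shown to select entropy solutions with shocks, for general data, under pure Euler scaling.

The purpose of this paper is to provide such a system. We consider $N$ particles on a ring, with positions $x_j$, gaps $r_j=x_{j+1}-x_j$, and Hamilton's principle
\begin{equation}\label{HP}
\delta\int_{t_0}^{t_1}\frac12\sum_{j=1}^N\big(\dot x_j^2+\dot y_j^2\big)\dd t=0,\qquad y_j=G(r_j).
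\end{equation}
The function $G$ is increasing and concave, with $G(0^+)=-\infty$, and it does not depend on $N$. The basic example is $G(r)=\log r$. We prove that $x_j(N\tau)/N$ and $\dot x_j(N\tau)$ converge, beyond all shock formations and interactions, to the entropy solution of
\begin{equation}\label{PE}
\partial_\tau\rho+\partial_x(\rho u)=0,\qquad \partial_\tau(\rho u)+\partial_x(\rho u^2)=0 .
\end{equation}
The energy that \eqref{PE} dissipates is found in the quantity
\[
\mathcal Q=\frac12\sum_{j=1}^N(\dot y_j^-)^2,\qquad a^\pm:=\max(\pm a,0),
\]
which is nondecreasing along every trajectory of \eqref{HP}.

The mechanism is a pair of inequalities for the force $p_j$ transmitted by a bond. For $G=\log$ they read
\begin{equation}\label{key}
0\le\int_0^t(t-s)\,p_j(s)\dd s\le \frac1{r_j(t)}+t\,\frac{\dot r_j(0)}{r_j(0)^2}.
\end{equation}
Thus bonds never pull, and a bond that is still open at a macroscopic time has transmitted no macroscopic impulse. These two properties characterize sticky particle dynamics.

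The work closest to ours in technique is the information geometric regularization of Cao and Sch\"afer \cite{CS}. It is a non-Hamiltonian partial differential equation whose solutions follow the central path of a logarithmic barrier, and they prove that it converges to the entropy solution of \eqref{PE}. Its conservative part was isolated by Barham, Tran, Southworth and Sch\"afer \cite{BTSS}; see \cite{GCJ} for related Hamiltonian regularizations. This conservative part is the continuum version of \eqref{HP} with $G=\log$. In \cite{BTSS}, which is concerned with general gases, an added dissipation is regarded as essential for convergence to the physical solution. We show that none is needed in the pressureless case, because the identity defining the central path survives as the upper bound in \eqref{key}.

Our chain is designed for the purpose, and its limit has no pressure outside the fully compressed regions. We do not settle Morrey's problem for pair potentials, or for gases with a positive sound speed.

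\paragraph{Content of the paper.}
In \S\ref{sec_pre}, we recall the Lagrangian description of entropy solutions of \eqref{PE}. In \S\ref{sec_chain}, we derive the equations of motion and compare the chain with sticky particles. The Euler limit is stated and proved in \S\ref{sec_limit}. In \S\ref{sec_energy}, we obtain the energy balance and give an explicit example with Rankine--Hugoniot shocks. The continuum model is treated in \S\ref{sec_cont}. An appendix proves the properties of the limit that we use.

\section{Preliminaries: shocks in the pressureless Euler equations}\label{sec_pre}

We write $\T=\R/\Z$, and denote by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ the norm and scalar product of $L^2(\T)$. The mass coordinate is $m\in\R$. The data are a length $\ell>0$, a nondecreasing map $X_0$ with $X_0(m+1)=X_0(m)+\ell$, and a velocity $V_0\in L^2(\T)$.

\paragraph{The entropy solution.}
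For $\tau\ge0$, let
\begin{equation}\label{FC}
F(\tau,m)=\int_0^m(X_0+\tau V_0)\dd m',\qquad C(\tau,\cdot)=\text{greatest convex minorant of }F(\tau,\cdot),
\end{equation}
and set
\[
X=\partial_mC,\qquad \Pi^*=F-C,\qquad \mathcal O_\tau=\{m:\Pi^*(\tau,m)>0\}.
\]
The components of $\mathcal O_\tau$ are the clusters of mass absorbed by shocks. Let $\A_\tau$ be the operator that replaces a function by its mean on each component and leaves it unchanged elsewhere. We set $V(\tau)=\A_\tau V_0$.

This is the classical formula for the entropy, or sticky particle, solution \cite{ERS,BG,NS}, and we take it as the definition. The following facts are essentially contained in \cite{NS} for the line. We prove the periodic version in Appendix \ref{app}.

\begin{lemma}\label{lem_limit}
The following properties hold.
\begin{itemize}
\item[(1)] \textbf{Clusters.} The function $\Pi^*(\tau,\cdot)$ is $1$-periodic and has a zero. Moreover $\mathcal O_s\subset\mathcal O_\tau$ for $s\le\tau$.
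\item[(2)] \textbf{Velocity.} One has $X(\tau)=X_0+\int_0^\tau V(s)\dd s$. The norm $\|V(\tau)\|$ is nonincreasing, and $\tau\mapsto V(\tau)\in L^2(\T)$ is continuous outside a countable set $\mathcal T$.
\item[(3)] \textbf{Virial identity.} The function
\[
\Psi(\tau)=\tfrac12\|X(\tau)-\ell m\|^2+\ell\int_\T\Pi^*(\tau,m)\dd m
\]
is of class $C^1$, and $\Psi'(\tau_2)-\Psi'(\tau_1)=\int_{\tau_1}^{\tau_2}\|V\|^2\dd\tau$.
\item[(4)] \textbf{Eulerian form.} For $\tau>0$ outside $\mathcal T$, one has $V(\tau)=u(\tau,X(\tau))$ for a function $u(\tau,\cdot)$. With $\rho(\tau)=X(\tau)_\#{\rm d}m$, the pair $(\rho,u)$ solves \eqref{PE} in distributions. It satisfies the entropy condition $u(\tau,x')-u(\tau,x)\le(x'-x)/\tau$ for $\rho(\tau)$-almost all $x<x'$.
\end{itemize}
\end{lemma}

\begin{remark}[Stability of the minorant]\label{rmk_stab}
By (1), the components of $\mathcal O_\tau$ have length at most $1$, and $C(\tau,\cdot)$ is affine on each of them. Hence $C(\tau,m)$ is the least value at $m$ of a chord of $F(\tau,\cdot)$ with endpoints in $[m-1,m+1]$. If $\widetilde F,\widetilde C$ come from other data, possibly with another length, it follows that
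\[
|C-\widetilde C|(\tau,m)\le\sup_{[m-1,m+1]}|F-\widetilde F|(\tau,\cdot).
\]
\end{remark}

\section{Variational formulation for a chain with internal inertia}\label{sec_chain}

\subsection{Geometric setting}

We fix a smooth function $G:(0,\infty)\to\R$ such that
\begin{equation}\label{G}
G'>0,\qquad G''\le0,\qquad G(0^+)=-\infty .
\end{equation}
For $N\ge2$ and a mean gap $\ell_N>0$, the configuration manifold is
\[
Q_N=\big\{(x_j)_{j\in\Z}\;\big|\;x_{j+N}=x_j+N\ell_N,\ \ r_j=x_{j+1}-x_j>0\big\}.
\]
Sums without a specified range run over one period. The Lagrangian in \eqref{HP} is
\begin{equation}\label{L}
L(x,\dot x)=\frac12\sum_j\big(\dot x_j^2+G'(r_j)^2\,\dot r_j^2\big).
\end{equation}
It defines a Riemannian metric on $Q_N$, and the dynamics is the geodesic flow. This flow is Hamiltonian, time-reversible and Galilean invariant, and it conserves the energy $H=L$.

Mechanically, $y_j=G(r_j)$ is the coordinate of an auxiliary unit mass tied to the bond by an ideal holonomic constraint. For $G(r)=-1/r$, for instance, $|y_j|$ is the height of an incompressible slab squeezed between two neighbours.

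\subsection{Equations of motion and monotone quantities}

We define the force and the internal momentum of a bond by
\[
p_j=-G'(r_j)\,\ddot y_j,\qquad \pi_j=G'(r_j)^2\,\dot r_j=\frac{\rm d}{{\rm d}t}\Phi(r_j),
\]
where $\Phi$ is a primitive of $(G')^2$. The function $\Phi$ is increasing and concave.

\begin{theorem}\label{thm_chain}
Every solution of \eqref{HP} exists for all $t\in\R$ and has the following properties.
\begin{itemize}
\item[(1)] \textbf{Momentum balance.} $\ddot x_j=p_{j-1}-p_j$.
\item[(2)] \textbf{Positivity of the force.} $p_j\ge0$. Hence each $y_j$ is concave in time, and $\mathcal Q$ is nondecreasing.
\item[(3)] \textbf{Decay of the internal momentum.} $\dot\pi_j\le-p_j$.
\end{itemize}
\end{theorem}

\begin{proof}
Conservation of energy bounds $\dot x_j$ and $\dot y_j$. Since $G(0^+)=-\infty$, the gaps stay away from zero on bounded time intervals, so the solution is global. Taking variations in \eqref{HP}, with $\delta y_j=G'(r_j)(\delta x_{j+1}-\delta x_j)$, gives (1).

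By (1), $\ddot r_j=2p_j-p_{j-1}-p_{j+1}$. On the other hand, $-p_j=G'(r_j)^2\ddot r_j+G'(r_j)G''(r_j)\dot r_j^2$. Eliminating $\ddot r_j$, we obtain
\[
2p_j-p_{j-1}-p_{j+1}+\frac{p_j}{G'(r_j)^2}=-\frac{G''(r_j)}{G'(r_j)}\,\dot r_j^2\ge0 .
\]
At an index where the periodic sequence $p_j$ is minimal, $2p_j-p_{j-1}-p_{j+1}\le0$. The minimum is therefore nonnegative. Hence $\ddot y_j\le0$ and $\dot y_j^-$ is nondecreasing, which proves (2).

Finally, $\pi_j=G'(r_j)\dot y_j$ gives $\dot\pi_j=-p_j+G'(r_j)G''(r_j)\dot r_j^2\le-p_j$.
\end{proof}

The monotonicity of $\mathcal Q$ is compatible with reversibility, since time reversal exchanges $\dot y_j^-$ and $\dot y_j^+$. Poincar\'e recurrence does not apply, because the ends $r_j\to0$ of $Q_N$ have infinite volume.

We introduce the transmitted impulse, its time integral, and the largest initial internal momentum:
\[
P_j(t)=\int_0^tp_j\dd s,\qquad \Pi_j(t)=\int_0^tP_j\dd s,\qquad B_N=\max_j\pi_j(0)^+ .
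\]

\begin{lemma}\label{lem_open}
For $t>0$ and $\eta>0$, one has
\begin{align}
&0\le\Pi_j(t)\le t\,\pi_j(0)+\Phi(r_j(0))-\Phi(r_j(t)),\label{b1}\\
&\Pi_j(t)\le tB_N+G'(\eta)^2N\ell_N\qquad\text{if }r_j(t)\ge\eta,\label{b2}\\
&\sum_j\big(\dot y_j(t)^+\big)^2\le\frac{B_N\,N\ell_N}{t}.\label{b3}
\end{align}
\end{lemma}

\begin{proof}
Integrating $0\le p_j\le-\dot\pi_j$ twice gives \eqref{b1}. If $r_j(t)\ge\eta$, the monotonicity and concavity of $\Phi$ give
\[
\Phi(r_j(0))-\Phi(r_j(t))\le\Phi'(\eta)\big(r_j(0)-\eta\big)\le G'(\eta)^2N\ell_N,
\]
which proves \eqref{b2}.

Suppose that $\dot y_j(t)>0$. By concavity, $\dot y_j\ge\dot y_j(t)$ on $[0,t]$, so $\dot r_j>0$ there. Since $\dot y_j^2=\pi_j\dot r_j$ and $\pi_j$ is nonincreasing,
\[
t\,\dot y_j(t)^2\le\int_0^t\pi_j\,\dot r_j\dd s\le B_N\,r_j(t).
\]
Summing over these indices and using $\sum_jr_j=N\ell_N$ yields \eqref{b3}.
\end{proof}

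\subsection{Comparison with sticky particles}

Define $F_k(t)$, for $k\in\Z$, by $F_0=0$ and $F_k-F_{k-1}=x_k(0)+t\dot x_k(0)$. Let $C_k(t)$ be its greatest convex minorant in $k$. The numbers $\zeta_k=C_k-C_{k-1}$ are the positions of sticky particles started with the same positions and velocities as the chain \cite{MP,BG}. We also set
\[
S_k=F_k-\Pi_k,\qquad D_k=C_k-S_k .
\]
By the momentum balance, $S_k(t)-S_{k-1}(t)=x_k(t)$. Thus the second difference of $S$ in $k$ is $\Delta S_k=r_k>0$.

\begin{proposition}\label{prop_comp}
For $t\ge0$, $0<\eta\le\ell_N$ and $k\in\Z$, one has
\begin{equation}\label{comp}
0\le D_k(t)\le tB_N+G'(\eta)^2N\ell_N+\frac{\eta N^2}{8}.
\end{equation}
If $G=\log$, one also has
\begin{equation}\label{rate}
\frac1N\sum_j\big(x_j(t)-\zeta_j(t)\big)^2\le1+tB_N\ell_N .
\end{equation}
\end{proposition}

\begin{proof}
The sequence $S$ is convex and lies below $F$, so $S\le C\le F$. Together with the convexity of $C$, this gives
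\begin{equation}\label{D}
0\le D_k\le\Pi_k,\qquad \Delta D_k\ge-r_k .
\end{equation}
Moreover $D=\Pi-(F-C)$ is $N$-periodic.

Call $k$ open if $r_k(t)\ge\eta$. Every period contains an open index, since the mean gap is $\ell_N$. Let $k_1<k_2$ be consecutive open indices, so that $k_2-k_1\le N$. By \eqref{D}, the sequence
\[
D_k-\tfrac\eta2(k-k_1)(k_2-k),\qquad k_1\le k\le k_2,
\]
is convex. It is therefore at most $\max(\Pi_{k_1},\Pi_{k_2})$, and \eqref{comp} follows from \eqref{b2}.

For $G=\log$ we take $\Phi(r)=-1/r$. Then \eqref{b1} gives $\Pi_kr_k\le1+tB_Nr_k$. Since $\zeta_j-x_j=D_j-D_{j-1}$, summation by parts and \eqref{D} yield
\[
\sum_j(x_j-\zeta_j)^2=-\sum_kD_k\,\Delta D_k\le\sum_k\Pi_kr_k\le N+tB_N\,N\ell_N .\qedhere
\]
\end{proof}

\begin{remark}[Long times]
The proof of \eqref{rate} is the duality gap estimate of interior point methods, and the bound is uniform in $N$ and $t$. When $B_N$ and $\ell_N$ are bounded, the chain stays within a root mean square distance $O(1+t^{1/2})$ of the sticky gas. For independent random velocities, this is smaller than the distance $t^{2/3}$ between sticky clusters \cite{CPY,MP}.
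\end{remark}

\section{Derivation of the Euler equations beyond shocks}\label{sec_limit}

We now apply the Euler scaling $t=N\tau$, with $G$ fixed, and define
\[
X^N(\tau,m)=\frac{x_j(N\tau)}N,\qquad V^N(\tau,m)=\dot x_j(N\tau),\qquad m\in\Big(\frac{j-1}N,\frac jN\Big].
\]
Our assumptions concern only the initial state.
\begin{itemize}
\item[(H1)] \textit{Macroscopic profiles.} One has $\ell_N\to\ell>0$ and $X^N(0)\to X_0$ in $L^1(0,1)$. Moreover $\int_0^mV^N(0)\to\int_0^mV_0$ uniformly on $[0,1]$, with $V_0\in L^2(\T)$.
\item[(H2)] \textit{Internal momenta.} $B_N=o(N)$.
\end{itemize}
The initial velocities need only converge weakly, so thermal fluctuations of order one are allowed.

\begin{theorem}\label{thm_main}
Assume \eqref{G}, {\rm (H1)} and {\rm (H2)}. Let $X,V,\rho,u$ be the entropy solution of \S\ref{sec_pre}. Then the following limits hold as $N\to\infty$.
\begin{itemize}
\item[(1)] \textbf{Positions.} For every $\tau\ge0$, $X^N(\tau)\to X(\tau)$ in $L^2(0,1)$.
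\item[(2)] \textbf{Velocities.} For every $\tau>0$ outside the countable set $\mathcal T$, $V^N(\tau)\to V(\tau)$ strongly in $L^2(0,1)$.
\item[(3)] \textbf{Empirical measures.} For the same times,
\[
\frac1N\sum_{j\in\Z}\phi\Big(\frac{x_j(N\tau)}N,\dot x_j(N\tau)\Big)\longrightarrow\int_\R\phi\big(x,u(\tau,x)\big)\,\rho(\tau,{\rm d}x)
\]
for every continuous $\phi(x,v)$ with compact support in $x$ and $|\phi|\le c(1+v^2)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $F^N,C^N,S^N,\Pi^N$ be the piecewise linear functions of $m$ whose values at $m=k/N$ are $N^{-2}F_k,\ N^{-2}C_k,\ N^{-2}S_k,\ N^{-2}\Pi_k$, taken at time $N\tau$. Then $F^N$ and $C^N$ are given by \eqref{FC} for the data $X^N(0),V^N(0)$, and $\partial_mS^N=X^N$.

\medskip
\noindent\textit{Positions.} By (H1), $F^N(\tau,\cdot)\to F(\tau,\cdot)$ locally uniformly. By Remark \ref{rmk_stab}, the same holds for $C^N\to C$. For $0<\eta<\ell$ and large $N$, the estimate \eqref{comp} reads
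\[
0\le C^N-S^N\le\frac{\tau B_N}N+\frac{G'(\eta)^2\ell_N}N+\frac\eta8 .
\]
Letting $N\to\infty$ and then $\eta\to0$, we obtain
\begin{equation}\label{conv}
S^N(\tau,\cdot)\to C(\tau,\cdot),\qquad \Pi^N(\tau,\cdot)\to\Pi^*(\tau,\cdot)\qquad\text{locally uniformly}.
\end{equation}
The functions $S^N(\tau,\cdot)$ are convex. Their derivatives are therefore locally uniformly bounded, and converge at every continuity point of $X(\tau,\cdot)$. This proves (1).

\medskip
\noindent\textit{Weak convergence of the velocities.} Fix $\tau>0$ outside $\mathcal T$, and choose $m_*\notin\mathcal O_{\tau+1}$. By Lemma \ref{lem_limit}(1), for $s\le\tau+1$ we have
\[
C(s,m)=F(s,m_*)+\int_{m_*}^mX(s,m')\dd m' .
\]
By Lemma \ref{lem_limit}(2), this function is differentiable at $s=\tau$ for every $m$.

The functions $s\mapsto S^N(s,m)$ are concave, since $\ddot S_k=-p_k\le0$. Hence \eqref{conv} implies $\partial_\tau S^N(\tau,m)\to\partial_\tau C(\tau,m)$. Taking differences in $m$, we get
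\begin{equation}\label{weak}
\int_{m_1}^{m_2}V^N(\tau)\dd m\longrightarrow\int_{m_1}^{m_2}V(\tau)\dd m\qquad\text{for all }m_1<m_2 .
\end{equation}

\medskip
\noindent\textit{Kinetic energy, averaged in time.} The displacement $w_j=x_j-j\ell_N$ is periodic in $j$. The momentum balance and a summation by parts give $\sum_jw_j\ddot w_j=\sum_jp_j(r_j-\ell_N)$. Therefore
\begin{equation}\label{virial}
\frac{{\rm d}^2}{{\rm d}t^2}\Big(\frac12\sum_jw_j^2+\ell_N\sum_j\Pi_j\Big)=\sum_j\dot x_j^2+\sum_jp_jr_j\ge\sum_j\dot x_j^2 .
\end{equation}
Let $\Psi_N(\tau)$ be $N^{-3}$ times the bracket on the left, evaluated at $t=N\tau$. Then $\Psi_N''\ge\|V^N\|^2$, so $\Psi_N$ is convex. By (1) and \eqref{conv}, $\Psi_N\to\Psi$ pointwise. Since $\Psi$ is $C^1$, it follows that $\Psi_N'\to\Psi'$ on $(0,\infty)$. Lemma \ref{lem_limit}(3) now gives
\begin{equation}\label{avg}
\limsup_{N\to\infty}\int_{\tau_1}^{\tau_2}\|V^N\|^2\dd\tau\le\int_{\tau_1}^{\tau_2}\|V\|^2\dd\tau,\qquad0<\tau_1<\tau_2 .
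\end{equation}

\medskip
\noindent\textit{Kinetic energy at a fixed time.} By Theorem \ref{thm_chain}(2), the quantity
\[
K_N(\tau)=\frac2N\big(H-\mathcal Q(N\tau)\big)=\|V^N(\tau)\|^2+\frac1N\sum_j\big(\dot y_j(N\tau)^+\big)^2
\]
is nonincreasing. By \eqref{b3},
\begin{equation}\label{KN}
0\le K_N(\tau)-\|V^N(\tau)\|^2\le\frac{B_N\ell_N}{N\tau},
\end{equation}
and the right-hand side tends to zero by (H2). For $0<h<\tau$, we deduce from \eqref{avg} that
\[
\limsup_{N\to\infty}\|V^N(\tau)\|^2\le\limsup_{N\to\infty}\frac1h\int_{\tau-h}^\tau K_N\dd s\le\frac1h\int_{\tau-h}^\tau\|V\|^2\dd s .
\]
For $\tau\notin\mathcal T$, the last term tends to $\|V(\tau)\|^2$ as $h\to0$. Together with \eqref{weak}, this proves (2). Statement (3) follows from (1), (2) and $V=u(\tau,X)$.
\end{proof}

\begin{example}[Admissible data]\label{ex_data}
Assumption (H2) holds, with $B_N=O(1)$, whenever the initial velocities are bounded and the initial gaps are bounded below. Two cases are of particular interest.
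\begin{itemize}
\item[(i)] \textit{Cold data.} Let $x_j(0)=NX_0(j/N)$ and $\dot x_j(0)=V_0(j/N)$, with $X_0$ bi-Lipschitz and $V_0$ Lipschitz. Then $B_N=O(1/N)$. For $G=\log$, \eqref{rate} bounds the macroscopic distance to the sticky particles by $O(1/N)$.
\item[(ii)] \textit{Product data.} Let $x_1(0)=0$, and let the pairs $(r_j,\dot x_j)(0)$, $1\le j\le N$, be independent with laws $\mu_{j/N}$. Suppose that $m\mapsto\mu_m$ is weakly continuous and that these laws are supported in a fixed compact subset of $(0,\infty)\times\R$. Then (H1) holds almost surely, by Hoeffding's inequality and the Borel--Cantelli lemma.
\end{itemize}
\end{example}

\begin{remark}[Time reversal]
Assumption (H2) cannot be dropped. Run the chain until a time $\tau\notin\mathcal T$ at which $\|V(\tau)\|<\|V(s)\|$ for some $0<s<\tau$, and then reverse all velocities. The resulting states satisfy (H1) by Theorem \ref{thm_main}. Their macroscopic kinetic energy later increases, which is impossible for the entropy solution. Hence they violate (H2), and it is this one-sided condition that fixes the direction of time.
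\end{remark}

\section{Energy balance and dissipation: role of the variables $y_j$}\label{sec_energy}

\subsection{The energy equation}

The energy $e_j=\frac12(\dot x_j^2+\dot y_j^2)$ of a site obeys a local conservation law. Indeed, $\dot y_j\ddot y_j=-p_j\dot r_j$, and therefore
\begin{equation}\label{flux}
\dot e_j=p_{j-1}\dot x_j-p_j\dot x_{j+1}.
\end{equation}
To pass to the limit in this law, we use a further assumption, which holds in both cases of Example \ref{ex_data}.
\begin{itemize}
\item[(H3)] One has $B_N=o(\sqrt N)$, and $\frac1N\sum_{j\in\Z}e_j(0)\,\delta_{j/N}$ converges vaguely to $\mathsf e_0\dd m$, with $\mathsf e_0\in L^2(\T)$.
\end{itemize}

\begin{theorem}\label{thm_energy}
Under the assumptions of Theorem \ref{thm_main}, the following limits hold.
\begin{itemize}
\item[(1)] \textbf{Total heat.} If $H/N\to\overline H$, then for $\tau>0$ outside $\mathcal T$,
\[
\frac1N\,\mathcal Q(N\tau)\longrightarrow\overline H-\frac12\|V(\tau)\|^2 .
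\]
\item[(2)] \textbf{Local energy.} Assume {\rm (H3)}, and let $\tau>0$ be a time at which $X(\tau,\cdot)$ is continuous, that is, at which there is no vacuum interval. Then, vaguely on $\R$,
\[
\frac1N\sum_{j\in\Z}e_j(N\tau)\,\delta_{x_j(N\tau)/N}\longrightarrow E(\tau):=X(\tau)_\#(\mathsf e_0\dd m).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Statement (1) follows from \eqref{KN} and Theorem \ref{thm_main}(2). We prove (2).

\medskip
\noindent\textit{Bonds that carry no energy flux.} Let $J$ be a bounded open interval on which $X(\tau,\cdot)$ is not constant. We claim that there are indices $k=k(N)$ with $k/N\in J$ and
\begin{equation}\label{cut}
\int_0^{N\tau}p_k\,\dot x_{k+1}\dd t=o(N).
\end{equation}
Since $X$ is continuous in time with values in $L^2_{\rm loc}$, there is $h>0$ such that $X(\tau+h,\cdot)$ is not constant on $J$. It therefore takes different values at two of its continuity points in $J$, and $X^N(\tau+h,\cdot)$ converges at these points. At time $N(\tau+h)$, the corresponding particles are thus at a distance of order $N$, and they are separated by $O(N)$ bonds. One of these bonds has a gap $r_k\ge\eta$, with $\eta>0$ independent of $N$.

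Since $P_k$ is nonnegative and nondecreasing, \eqref{b2} gives
\[
Nh\,P_k(N\tau)\le\Pi_k\big(N(\tau+h)\big)\le N(\tau+h)B_N+G'(\eta)^2N\ell_N .
\]
Hence $P_k(N\tau)=o(\sqrt N)$. As $p_k\ge0$ and $|\dot x_{k+1}|\le\sqrt{2H}=O(\sqrt N)$, we obtain \eqref{cut}.

\medskip
\noindent\textit{Passage to the limit.} Let $\phi\in C_c(\R)$ have modulus of continuity $\omega$, and let $0<\delta<1$. The map $X(\tau,\cdot)$ is continuous and onto. It is therefore nonconstant on each of the intervals
\[
J_i=\{m: i\delta<X(\tau,m)<(i+1)\delta\},\qquad i\in\Z .
\]
For the finitely many $i$ needed to cover the support of $\phi$, choose $k_i$ satisfying \eqref{cut} with $k_i/N\in J_i$.

By \eqref{flux}, the energy of the block $k_i<j\le k_{i+1}$ changes by $o(N)$ between the times $0$ and $N\tau$. On this block, $\phi(X(\tau,j/N))$ oscillates by at most $\omega(2\delta)$. Since $e_j\ge0$ and $H=O(N)$, it follows that
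\[
\limsup_{N\to\infty}\Big|\frac1N\sum_{j\in\Z}\phi\big(X(\tau,j/N)\big)\big(e_j(N\tau)-e_j(0)\big)\Big|\le c\,\omega(2\delta),
\]
with $c$ independent of $\delta$. The left-hand side is therefore zero.

Finally, the monotone functions $X^N(\tau,\cdot)$ converge locally uniformly to their continuous limit. We may thus replace $X(\tau,j/N)$ by $x_j(N\tau)/N$ in the terms containing $e_j(N\tau)$, and (H3) concludes the proof.
\end{proof}

\paragraph{Interpretation.}
If $X_0$ and $V_0$ are continuous, then $F(\tau,\cdot)$ and its convex minorant are $C^1$, so (2) holds at every positive time. Since $\partial_\tau X=u(\tau,X)$, the limit satisfies
\[
\partial_\tau E+\partial_x(Eu)=0,
\]
which completes \eqref{PE} by the conservation of total energy. For cold data one has $\mathsf e_0=\frac12V_0^2$, and the internal energy is
\[
E-\tfrac12\rho u^2=X(\tau)_\#\big(\tfrac12(V_0-V)^2\dd m\big).
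\]
This measure is carried by the shocks. Each cluster holds as heat exactly the kinetic energy that it lost while forming.

\subsection{Hard cores and Rankine--Hugoniot shocks}

Shocks of \eqref{PE} are concentrations of mass. Bounded shocks are obtained by giving the particles a length $\sigma>0$, that is, by taking $r_j=x_{j+1}-x_j-\sigma$ in \eqref{L}. The substitution $x_j\mapsto x_j-j\sigma$ reduces this chain to the previous one. By Theorem \ref{thm_main}, its limit is $X+\sigma m$, with velocity $V$.

The specific volume $\mathsf v=\sigma+\partial_mX$ and the pressure $\mathsf p=\partial_\tau^2\Pi^*$ satisfy
\begin{equation}\label{lock}
\partial_\tau\mathsf v-\partial_mV=0,\qquad\partial_\tau V+\partial_m\mathsf p=0,\qquad\mathsf v\ge\sigma,\qquad\mathsf p\ge0 .
\end{equation}
Here $\mathsf p$ is the limit of the microscopic forces, by \eqref{conv}, and it acts only on the clusters, where $\mathsf v=\sigma$. This is gas dynamics with a maximal density constraint, as studied in \cite{BBCR,PW}.

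\begin{example}[Two colliding streams]
Let $X_0=\ell m$, and let $V_0=-U\operatorname{sign}m$ for $|m|<\frac12$, with $U>0$. Equally spaced particles with these velocities satisfy (H1) and (H2). For $\tau<\ell/(2U)$ and $|m|\le\frac12$, one finds
\[
F=\tfrac12\ell m^2-\tau U|m|,\qquad\Pi^*=\frac{\big((\tau U-\ell|m|)^+\big)^2}{2\ell}.
\]
Two shocks leave the origin with Lagrangian speeds $\pm U/\ell$. The states behind them and ahead of them are, respectively,
\[
(\mathsf v,V,\mathsf p)=(\sigma,\,0,\,U^2/\ell)\qquad\text{and}\qquad(\mathsf v,V,\mathsf p)=(\sigma+\ell,\,\mp U,\,0).
\]
These states satisfy the Rankine--Hugoniot conditions for \eqref{lock}.

By Theorem \ref{thm_energy}(1), $\mathcal Q(N\tau)/N\to\tau U^3/\ell$. This amounts to $U^2/2$ per unit of shocked mass. It equals $\frac12\mathsf p\,\ell$, which is the jump of internal energy prescribed by the Rankine--Hugoniot condition for energy.
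\end{example}

\section{The Hamiltonian regularization of the pressureless Euler equations}\label{sec_cont}

For $G=\log$, the continuum version of \eqref{L} is $\frac12\int\rho\,(u^2+\alpha u_x^2)\dd x$, where $\alpha>0$ plays the role of $N^{-2}$. Its Euler--Lagrange equations are
\begin{equation}\label{HRE}
\rho_\tau+(\rho u)_x=0,\qquad(\rho u)_\tau+(\rho u^2+p)_x=0,\qquad\rho^{-1}p-\alpha(\rho^{-1}p_x)_x=\alpha u_x^2 .
\end{equation}
This is the pressureless case of the Hamiltonian regularized Euler model of \cite{BTSS}. The non-Hamiltonian model of \cite{CS} has $2\alpha u_x^2$ on the right-hand side of the last equation.

\begin{theorem}\label{thm_cont}
Let $\rho_0>0$ and $u_0$ be smooth and $\ell$-periodic, with unit mass per period, and let $B=\max(\rho_0u_0')^+$. Let $X_0,V_0$ be the corresponding data in the mass coordinate.
\begin{itemize}
\item[(1)] \textbf{Global existence.} For every $\alpha>0$, the system \eqref{HRE} has a unique global smooth periodic solution with positive density.
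\item[(2)] \textbf{Convergence to the entropy solution.} Its flow map $X^\alpha$ satisfies
\[
\|X^\alpha(\tau)-X(\tau)\|^2\le\alpha\,(1+\tau B\ell),\qquad\tau\ge0 .
\]
Moreover $\partial_\tau X^\alpha(\tau)\to V(\tau)$ in $L^2(\T)$ as $\alpha\to0$, for every $\tau>0$ outside $\mathcal T$.
\end{itemize}
\end{theorem}

\begin{proof}
Dots now denote $\partial_\tau$ at fixed $m$. Let $r=\partial_mX^\alpha=1/\rho$ and $y=\log r$, so that $\dot y=u_x$. Then \eqref{HRE} is equivalent to $\ddot X^\alpha=-p_m$ together with
\begin{equation}\label{ode}
\alpha\ddot y=-e^yp,\qquad-p_{mm}+\alpha^{-1}e^{2y}p=e^y\dot y^2 .
\end{equation}
Note that \eqref{ode} implies $\ddot r=-p_{mm}$, so the relation $\partial_mX^\alpha=e^y$ is propagated in time.

\medskip
\noindent\textit{Global existence.} For every $k\ge0$, the elliptic equation defines $p\in C^{k+2}(\T)$ as a smooth function of $(y,\dot y)\in C^k(\T)^2$. Thus \eqref{ode} is an ordinary differential equation in this space, with a unique local solution. The length $\int r\dd m=\ell$ and the energy $\|\dot X^\alpha\|^2+\alpha\|\dot y\|^2$ are conserved.

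The maximum principle gives $p\ge0$, hence $y\le y(0)+\tau\dot y(0)$. Consequently $f=r\dot y^2$ is bounded in $L^1(\T)$ on bounded time intervals. Integrating the elliptic equation gives $\int r^2p\dd m=\alpha\|f\|_{L^1}$. Since $\int r^2\dd m\ge\ell^2$, we obtain
\[
\min p\le\alpha\ell^{-2}\|f\|_{L^1},\qquad\|p_m\|_{L^\infty}\le\|p_{mm}\|_{L^1}\le2\|f\|_{L^1}.
\]
Thus $p$ is bounded, and so are $\ddot y$, $\dot y$ and $y$.

If $(y,\dot y)$ is bounded in $C^k$, then $p$ is bounded in $C^{k+2}$. The derivative $z=\partial_m^{k+1}y$ then solves $\alpha\ddot z=-e^yp\,z+O(1)$, so $(y,\dot y)$ is bounded in $C^{k+1}$. By induction, the solution is global and smooth.

\medskip
\noindent\textit{Convergence of the flow map.} The function $\pi=\dot r/r^2=\rho u_x$ satisfies
\[
\alpha\dot\pi=\frac{\alpha(\ddot y-\dot y^2)}r\le-p .
\]
For $\Pi=\int_0^\tau(\tau-s)\,p\dd s$, this gives $0\le\Pi\le\alpha(\tau B+1/r)$.

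The function $S=F-\Pi$ has derivative $\partial_mS=X^\alpha$, so it is a convex minorant of $F$. Hence the periodic function $D=C-S$ satisfies $0\le D\le\Pi$ and $D_{mm}\ge-r$ as measures. Therefore
\[
\|X^\alpha-X\|^2=\|D_m\|^2\le\int_\T Dr\dd m\le\int_\T\Pi r\dd m\le\alpha(1+\tau B\ell).
\]

\medskip
\noindent\textit{Convergence of the velocity.} At a point where $r\ge\ell$, we have $D\le\alpha(\tau B+1/\ell)$. Together with the bound on $\|D_m\|$, this shows that $S\to C$ uniformly in $m$, which is \eqref{conv}. The function $S$ is concave in $\tau$, and the identity \eqref{virial} becomes
\[
\frac{{\rm d}^2}{{\rm d}\tau^2}\Big(\frac12\|X^\alpha-\ell m\|^2+\ell\int_\T\Pi\dd m\Big)=\|\dot X^\alpha\|^2+\int_\T pr\dd m .
\]
The quantity $\|\dot X^\alpha\|^2+\alpha\|\dot y^+\|^2$ is nonincreasing, and the proof of \eqref{b3} gives $\alpha\|\dot y^+\|^2\le\alpha B\ell/\tau$. These are the only facts used in the last three steps of the proof of Theorem \ref{thm_main}, which therefore give the strong convergence of $\dot X^\alpha(\tau)$.
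\end{proof}

\section{Conclusion}

We have shown that a fixed Hamiltonian system can produce entropy solutions with shocks under pure Euler scaling, for all times and for large data. Two properties of the chain \eqref{HP} take the place of the usual ergodic hypothesis:
\begin{itemize}
\item[(1)] The force in each bond is nonnegative. Energy that enters a contracting internal coordinate therefore never returns, and $\mathcal Q$ acts as heat.
\item[(2)] The internal momentum of each bond decreases by at least the impulse that the bond transmits. Macroscopic forces are therefore confined to fully compressed regions, and this selects the entropy solution.
\end{itemize}

The Lagrangian \eqref{L} has finite range, but the holonomic constraints make the forces depend on the whole chain. The heat exerts no pressure, and an elastic potential in the bonds would in general destroy the concavity of $y_j$. A derivation, by scaling alone, of shocks in a gas with a positive sound speed remains open.

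\appendix
\section{Background on the entropy solution}\label{app}

\begin{proof}[Proof of Lemma \ref{lem_limit}]
\noindent\textit{Clusters.} The function $F(\tau,\cdot)$ is the sum of $\frac12\ell m^2$, an affine function and a continuous periodic function. Hence $C$ is finite. The difference $F(\tau,m+1)-F(\tau,m)$ is affine in $m$, so the corresponding difference for $C$ is the same affine function. Thus $\Pi^*$ is periodic, and its minimum is zero by the maximality of $C$.

A point lies outside $\mathcal O_\tau$ exactly when $F(\tau,\cdot)$ has a supporting line there. For $s<\tau$, we have
\[
F(s,\cdot)=\frac s\tau F(\tau,\cdot)+\Big(1-\frac s\tau\Big)F(0,\cdot),
\]
and $F(0,\cdot)$ is convex. Hence $F(s,\cdot)$ has a supporting line wherever $F(\tau,\cdot)$ has one. This proves (1).

\medskip
\noindent\textit{Projection formula.} Let $g=X_0+\tau V_0-\ell m$ and $w=X(\tau)-\ell m$, so that $g-w=\partial_m\Pi^*$. Let $\mathcal K$ be the convex set of those $\tilde w\in L^2(\T)$ for which $\widetilde X=\tilde w+\ell m$ is nondecreasing. The function $C$ is affine on each component of $\mathcal O_\tau$, so $\Pi^*$ vanishes on the support of the measure ${\rm d}X$. Integration by parts gives
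\[
\langle g-w,\tilde w-w\rangle=-\int_\T\Pi^*\dd\widetilde X\le0,\qquad\langle g-w,w\rangle=\ell\int_\T\Pi^*\dd m .
\]
The first relation shows that $w$ is the projection of $g$ onto $\mathcal K$. In particular, $\tau\mapsto w$ is Lipschitz with values in $L^2(\T)$. The second relation then gives
\[
\Psi(\tau)=\langle g,w\rangle-\tfrac12\|w\|^2=\max_{\tilde w\in\mathcal K}\Big(\langle g,\tilde w\rangle-\tfrac12\|\tilde w\|^2\Big).
\]
Comparing the maximizers at two times, we obtain $\Psi'(\tau)=\langle V_0,w(\tau)\rangle$.

\medskip
\noindent\textit{Velocity and virial identity.} Almost everywhere outside $\mathcal O_\tau$, one has $\partial_m\Pi^*=0$. Together with the affinity of $C$ on the components, this gives $X(\tau)=\A_\tau(X_0+\tau V_0)$. The operators $\A_\tau$ are orthogonal projections on $L^2(\T)$, and by (1) their ranges decrease with $\tau$. Hence
\[
\A_\tau\big(X(\tau)-X(s)\big)=(\tau-s)\,\A_\tau V_0\quad\text{for }s<\tau,
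\]
while $X(s)-X(\tau)$ lies in the range of $\A_\tau$ for $s>\tau$. At every time at which $X$ is differentiable, these two facts give
\[
\partial_\tau X=\A_\tau\partial_\tau X=\A_\tau V_0=V .
\]
A Lipschitz curve in a Hilbert space is the integral of its derivative, so $X=X_0+\int_0^\tau V$.

For $s\le\tau$, we have $\|V(s)-V(\tau)\|^2=\|V(s)\|^2-\|V(\tau)\|^2$. Thus $\|V\|$ is nonincreasing, and $V$ is continuous outside the set $\mathcal T$ of its jumps. This proves (2). Since $\langle V_0,V\rangle=\|V\|^2$, statement (3) follows from the formula for $\Psi'$.

\medskip
\noindent\textit{Eulerian form.} Let $\tau>0$ lie outside $\mathcal T$, and suppose that $X(\tau,\cdot)$ is constant on an interval. The difference $X(\tau+h)-X(\tau)$ is nondecreasing on this interval for both signs of $h$. Dividing by $h$ and letting $h\to0^\pm$, we see that $V(\tau)$ is constant there. Hence $V=u(\tau,X)$.

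The mass equation follows from $\partial_\tau X=V$. Let $\phi$ be smooth and $\ell$-periodic. The functions $\phi(X)$ and $\phi'(X)V$ lie in the range of $\A_\tau$, so
\[
\frac{\rm d}{{\rm d}\tau}\langle\phi(X),V\rangle=\frac{\rm d}{{\rm d}\tau}\langle\phi(X),V_0\rangle=\langle\phi'(X)V,V_0\rangle=\int_\T\phi'(X)V^2\dd m .
\]
This is the momentum equation. Finally, $X-\tau V=\A_\tau X_0$ is nondecreasing in $m$, which is the entropy condition.
\end{proof}

\end{document}
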